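\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\X{{\bf X}}
\def\PP{{\mathbb P}}
\def\Aff{{\mathbb A}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}

\title{Irreducibility of Vandermonde determinants with arbitrary rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We decide when a determinant of size at least three is absolutely irreducible, if each of its rows consists of arbitrary polynomials in its own set of variables. The criterion is complete in characteristic zero. In positive characteristic it holds under a restriction on strange curves, which cannot be dropped. In characteristic zero we also treat rows that parametrize the same curve, and factor what is left after removing the evident divisors.
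\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p\geq0$, an integer $N\geq3$, and disjoint tuples of indeterminates $\X_i=(X_{i1},\ldots,X_{in_i})$, $1\leq i\leq N$. Given nonzero vectors $F_i=(f_{i1},\ldots,f_{iN})\in k[\X_i]^N$, put
\[V:=\begin{vmatrix}
f_{11}(\X_1)&\cdots&f_{1N}(\X_1)\\
\vdots&&\vdots\\
f_{N1}(\X_N)&\cdots&f_{NN}(\X_N)
\end{vmatrix}.\]
In the examples, $e_1,\ldots,e_N$ is the standard basis of $k^N$.

\begin{example}\label{ex:van}
If all the $n_i$ equal $n$ and $f_{ij}=\X_i^{\gamma_j}$ with distinct $\gamma_j\in\NN^n$, then $V$ is a generalized Vandermonde determinant.
\end{example}

\begin{example}\label{ex:lin}
If the $f_{ij}$ are linear forms, $V$ is the determinant of $N$ vectors that range over given subspaces of $k^N$.
\end{example}

\begin{example}\label{ex:sum}
The rows $e_i+g_i(\X_i)e_N$ for $i<N$, and $-e_1-\cdots-e_{N-1}+g_N(\X_N)e_N$, give $V=g_1+\cdots+g_N$. This is reducible if $p>0$ and $g_i=w_i^p-w_i$ with $w_i$ nonconstant.
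\end{example}

\begin{example}\label{ex:cyc}
The rows $a_i(\X_i)e_i-b_i(\X_i)e_{i+1}$, with indices modulo $N$, give $V=\prod a_i-\prod b_i$. This is a difference of two squares if all the $a_i$ and $b_i$ are squares.
\end{example}

D'Andrea and Tabera \cite[Theorem 1.5]{DT} proved that the determinant of Example \ref{ex:van} is irreducible exactly when the $\gamma_j$ are not collinear, the monomials in a row are coprime, and $p$ does not divide all the exponents. For $n=1$ and $p=0$, Dvornicich and Zannier \cite{DZ} and Rajan \cite{Raj} showed that at most one irreducible factor remains once the monomial and binomial divisors are removed; see \cite{Mon} for results with $N=3$ and $p>0$. Example \ref{ex:lin} was settled by Frobenius \cite{Fro} for coordinate subspaces and by Pokidkin \cite{Pok} for arbitrary ones. Example \ref{ex:sum} is the subject of a theorem of Ehrenfeucht and Pe\l czy\'nski, which Schinzel \cite{Sch} extended to rational functions over any field. For $N=2$ one meets the Davenport--Lewis--Schinzel problem on $f(x)-g(y)$, whose answer is much more intricate \cite{BKN}.

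Our aim is a single criterion for all $N\geq3$, in which the entries need not be monomials and the rows need not resemble each other.

Let $Y_i\subseteq\PP^{N-1}$ be the closure of the image of the rational map defined by $F_i$. Let $L_i\subseteq k^N$ be the span of the values of $F_i$, and $L_I:=\sum_{i\in I}L_i$. If $Y_i$ is a curve, it is rational by L\"uroth's theorem. We then fix a vector $\Psi_i(s,t)$ of coprime binary forms of degree $\deg Y_i$ that parametrizes it birationally, with $\Psi_i=\Psi_j$ whenever $Y_i=Y_j$. If moreover the entries of $F_i$ are coprime, then
\begin{equation}\label{param}
F_i=\Psi_i(a_i,b_i)\quad\text{with } a_i,b_i\in k[\X_i]\text{ coprime}.
\end{equation}
A curve is \emph{strange} if the tangent lines at its smooth points have a point in common. Lines are strange, and for $p=0$ no other curve is.

\begin{theorem}\label{main}
If $V$ is irreducible and involves every tuple $\X_i$, then:
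\begin{itemize}
\item[(a)] $\gcd(f_{i1},\ldots,f_{iN})=1$ for every $i$;
\item[(b)] $\dim L_I>|I|$ for every nonempty proper subset $I$ of $\{1,\ldots,N\}$;
\item[(c)] no curve occurs twice among $Y_1,\ldots,Y_N$;
\item[(d)] if $p>0$, some entry $f_{ij}$ is not a $p$-th power;
\item[(e)] if all the $Y_i$ are lines, there are no $\alpha_i,\beta_i\in k[\X_i]$, with all $\alpha_i/\beta_i$ nonconstant, for which $V$ equals one of
\begin{gather}
\textstyle\prod_i\alpha_i^\ell-\prod_i\beta_i^\ell\qquad(\ell\geq2),\label{mult}\\
\textstyle(w^p-w)\prod_i\beta_i^p\qquad(p>0,\ w=\sum_i\alpha_i/\beta_i).\label{add}
\end{gather}
\end{itemize}
For $p=0$ the converse is true. For $p>0$ the converse is true provided that
\begin{itemize}
\item[(S)] at most two of the $Y_i$ are strange curves, or all the strange curves among them are lines.
\end{itemize}
\end{theorem}

If a nonzero $V$ does not involve $\X_i$, we can specialize $\X_i$ and write $V$ as a smaller determinant of the same kind.

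Take for instance $f_{ij}=\X_i^{\gamma_{ij}}$, where each row has its own $N$ distinct exponents. Then (b) and (e) hold automatically. The variety $Y_i$ is a curve when the exponents of the row are collinear, say $\gamma_{ij}=\gamma_{i1}+m_{ij}\delta_i$ with $m_i=(m_{ij})_j\in\ZZ^N$ primitive, and (c) says that no two of these vectors $m_i$ agree up to sign. If all rows have the same exponents, (c) excludes curves altogether and so implies (S). We thus recover the theorem of \cite{DT} in every characteristic.

When (c) fails, $V$ is divisible by an analogue of the classical Vandermonde determinant,
\[\Delta:=\prod(a_ib_j-a_jb_i),\]
where the product is over the pairs $i<j$ such that $Y_i=Y_j$ is a curve. Our second result does for arbitrary rows what \cite{DZ,Raj} do for Schur polynomials.

\begin{theorem}\label{second}
Let $p=0$ and assume {\rm(a)} and {\rm(b)}. Then $V$ is squarefree, and $V/\Delta$ is an irreducible polynomial except in the following two cases.
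\begin{itemize}
\item All the $Y_i$ are the same rational normal curve of degree $N-1$. Then $V/\Delta$ is constant.
\item All the $Y_i$ are curves, each occurs as many times as its degree, and $V/\Delta$ has the form \eqref{mult}. Then, with $\ell$ taken maximal, its irreducible factors are the $\prod\alpha_i-\varepsilon\prod\beta_i$ with $\varepsilon^\ell=1$.
\end{itemize}
\end{theorem}

The rows $(x_i^\ell,x_i^{2\ell},x_i^{3\ell}-1)$, which parametrize a nodal cubic, illustrate the second case: here $V/\Delta=\pm((x_1x_2x_3)^\ell-1)$.

One would like to remove (S) from Theorem \ref{main}, but the resulting statement is false for every $p>0$ and every $N$, already with three strange curves. Pick $\theta\in k\setminus{\mathbb F}_p$, let $(\mu_1,\mu_2,\mu_3)=(1,\theta,-1-\theta)$, put
\[F_i=(\mu_i,x_i,x_i^p,\ldots,x_i^{p^{N-2}}),\qquad i=1,2,3,\]
and fill any other rows with new indeterminates. Conditions (a)--(e) hold, yet $x_1+x_2+x_3$ divides $F_1+F_2+F_3$ and is a proper factor of $V$. Lines must be counted among the three curves, too. The rows $(1,x_1,x_1^p)$, $(1,x_2,x_2^p-1)$, $(0,b(x_3),a(x_3))$ give
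\[V=(u^p+1)\,b(x_3)-u\,a(x_3),\qquad u=x_1-x_2,\]
so we are back at a problem in two separated variables, and $V$ is reducible for $a=x_3^p+1$, $b=x_3$. We do not classify the reducible determinants that violate (S).

As in \cite{DT}, we start by showing that $N-1$ rows span a generic hyperplane. Bertini's theorem then handles the rows with $\dim Y_i\geq2$, and the real work concerns curves. There we use monodromy around tangent hyperplanes, as in the proof of the uniform position theorem \cite[Chapter III]{ACGH}. That method was applied to reducible quasireflexive curves by Entin \cite{Ent}, and to irreducible non-strange space curves by Kadets \cite{Kad}. We must also allow arbitrary covers of the curves and, for $p>0$, different curves with the same tangent hyperplanes. The classification of finite simple groups is not needed.

Section \ref{sec:gen} describes the factors of $V$ that miss some row, and Section \ref{sec:tan} deals with those that involve all rows. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Theorem \ref{second} in Section \ref{sec:rep}.

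\section{Generic hyperplanes and the factors that miss a row}\label{sec:gen}
In this section and the next we assume (a) and (b). Points have coordinates in a large algebraically closed extension of $k$, and \emph{generic} means generic over $k$ unless another field is named. Curves are irreducible. We use the same letter for a linear subspace and its projectivization, and its dimension is always that of the vector space.

We use Rado's theorem on independent transversals \cite{Rad}, in its defect form \cite{Per}. It says that for a subspace $M\subseteq k^N$ and a set of indices $J$,
\[\dim\big(M+\langle F_j(\X_j):j\in J\rangle\big)=\min_{I\subseteq J}\big(\dim(M+L_I)+|J\setminus I|\big).\]
Together with (b), this gives $V\neq0$ and
\begin{equation}\label{rado}
\dim\big(L_i+\langle F_j(\X_j):j\in J\rangle\big)\geq|J|+2\qquad\text{if }i\notin J,\ |J|\leq N-2.
\end{equation}
Write $K_i:=k(\X_j:j\neq i)$. The next lemma adapts the arguments of \cite[Section 2]{DT}.

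\begin{lemma}\label{generic}
The rows other than $F_i$ span a generic hyperplane. Suppose that $p=0$ or that some entry of $F_i$ is not a $p$-th power. Then $V$ is squarefree in $\overline{K_i}[\X_i]$, and it is irreducible there if $\dim Y_i\geq2$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperplane and $k(H)$ its field of definition. For $j\neq i$, apply \eqref{rado} to $L_j$ and the $N-2$ indices other than $i,j$. It shows that $L_j\not\subseteq H$, so the condition $F_j(\X_j)\in H$ is a nontrivial equation for $\X_j$ over $k(H)$. Hence $K_i$ has transcendence degree at most $\sum_{j\neq i}(n_j-1)$ over $k(H)$, and $k(H)$ has transcendence degree $N-1$ over $k$.

We may therefore replace $V$ by $Q=\sum_jA_jf_{ij}$, with indeterminates $A_j$. By (a), $Q$ is irreducible in $k[A,\X_i]$, hence in $k(A)[\X_i]$. One of its partial derivatives in the variables $\X_i$ is nonzero, and so is coprime to $Q$. Thus $Q$ is squarefree over every extension of $k(A)$. If $\dim Y_i\geq2$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} says that $\{Q=0\}$ is geometrically irreducible outside the common zeros of the $f_{ij}$. These have codimension at least two, so they contain no component.
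\end{proof}

The \emph{dual} $Y^*$ of a curve $Y\subset\PP^{N-1}$ is the closure of the set of hyperplanes that contain the tangent line at some smooth point. If $Y$ is a line, $Y^*$ has codimension two. Otherwise it is an irreducible hypersurface, and it is a hyperplane exactly when $Y$ is strange.

From now on $H$ is a generic hyperplane and $G$ is the absolute Galois group of $k(H)$. A \emph{cover} of $Y$ is a smooth projective curve $C$ with a finite separable map onto $Y$. Let $\Omega(C)$ be the set of points of $C$ whose image lies in $H$. As $H$ contains no $k$-point and $H\notin Y^*$, these points are generic on $C$, have multiplicity one in the divisor cut by $H$, and are separable over $k(H)$.

\begin{lemma}\label{indep}
Let $C_1,\ldots,C_m$ be covers of curves in $\PP^{N-1}$, not necessarily distinct. Then $G$ is transitive on the tuples $c\in\prod_j\Omega(C_j)$ whose $m$ images are linearly independent. Such a tuple is a generic point of $\prod_jC_j$, and $k(H,c)$ is purely transcendental over $k(c)$.
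\end{lemma}

\begin{proof}
The pairs formed by a tuple with independent images and a hyperplane through these images make up a projective bundle over an open subset of $\prod_jC_j$. It is irreducible of dimension $N-1$, so every $(c,H)$ as in the statement is a generic point of it.
\end{proof}

We need a version for several curves of the trisecant lemma \cite[IV.3.8]{Har}.

\begin{lemma}\label{trisec}
Let $Z_1,\ldots,Z_s\subset\PP^{N-1}$, $s\geq3$, be curves, not necessarily distinct, with spans $M_1,\ldots,M_s$. Let $y_i\in Z_i\cap H$ form a minimal linearly dependent family, with span $U$. If $\dim(M_i+U)>s$ for all $i$, then every $Z_i$ is strange and none is a line.
\end{lemma}

\begin{proof}
Since $\dim U=s-1$ and $y_i\in M_i\cap U$, no $Z_i$ is a line. Let $T_i$ be the tangent line to $Z_i$ at $y_i$. It is not contained in $H$, so $\dim(U+T_i)=s$.

By Lemma \ref{indep}, $y_1,\ldots,y_{s-1}$ are independent generic points, and $k(H,y_1,\ldots,y_s)$ is separably generated over $k(y_1,\ldots,y_{s-1})$. So it has a $k$-derivation $\partial$ that is nonzero on $k(y_1)$ and zero on $k(y_2,\ldots,y_{s-1})$. Represent $y_i$ by a vector $v_i$ with one coordinate equal to $1$. Then $T_1=\langle v_1,\partial v_1\rangle$ and $\partial v_s\in T_s$. Differentiating the relation $\sum\lambda_iv_i=0$, in which no $\lambda_i$ vanishes, gives $T_1\subseteq U+T_s$. By symmetry, $T:=U+T_i$ does not depend on $i$. By hypothesis, $T$ contains no $M_i$.

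For $3\leq j\leq s-1$ the point $y_j$ is generic over $k(y_1,\ldots,y_{j-1})$. It therefore lies outside $T_1+T_2+\langle y_3,\ldots,y_{j-1}\rangle$, as otherwise $M_j\subseteq T$. Hence $s\geq\dim(T_1+T_2)+s-3$, and $T_1$ meets $T_2$. By symmetry and specialization, every tangent line to $Z_i$ meets every tangent line to $Z_j$ when $i\neq j$.

The lines $T_1$ and $T_2$ are distinct, because $Z_2$ is not a line. A tangent line to $Z_3$ meets both, so it lies in the plane $T_1+T_2\subseteq T$ or passes through $T_1\cap T_2$. Since $M_3\not\subseteq T$, all but finitely many do the latter. So $Z_3$ is strange, and by symmetry so are the others.
\end{proof}

An irreducible factor of $V$ is \emph{full} if it involves every tuple $\X_i$. We count factors up to scalars and without multiplicity.

\begin{proposition}\label{partial}
If some $Y_i$ has dimension at least two, $V$ has exactly one full factor. In any case, let $P$ be an irreducible factor of $V$ that is not full, and let $S$ be the set of those $i$ for which $P$ involves $\X_i$. Then one of the following holds:
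\begin{itemize}
\item $S=\{i,j\}$, $Y_i=Y_j$ is a curve, and $P$ divides $a_ib_j-a_jb_i$;
\item $|S|\geq3$, and each $Y_i$ with $i\in S$ is a strange curve other than a line.
\end{itemize}
\end{proposition}

\begin{proof}
To begin with, let $P$ be any irreducible factor, with $S$ defined as above. Let $(x_1,\ldots,x_N)$ be a generic point of $\{P=0\}$ and $v_j:=F_j(x_j)$. For $i\in S$ the $x_j$ with $j\neq i$ are algebraically independent. So the $v_j$ span a generic hyperplane, which we may take to be $H$, and their unique relation $\sum\lambda_jv_j=0$ has $\lambda_i\neq0$ for $i\in S$. If $j\notin S$, then $x_j$ is generic over the other coordinates, and $\lambda_j\neq0$ would force $L_j\subseteq H$, which is impossible. Thus $(v_i)_{i\in S}$ is a minimal dependent family. By (a), $|S|\geq2$. Let $U$ be the span of this family. By \eqref{rado},
\begin{equation}\label{big}
\dim(L_i+U)>|S|\quad\text{for all $i\in S$, if $P$ is not full.}
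\end{equation}

Suppose that $\dim Y_i\geq2$. We claim that just one irreducible factor involves $\X_i$, and that it is full. If $p>0$ and the entries of $F_i$ are polynomials in $\X_i^p$, we may replace $\X_i^p$ by $\X_i$: this substitution is a homeomorphism, and it preserves $Y_i$, (a) and (b). So by Lemma \ref{generic} we may assume that $V$ is irreducible in $K_i[\X_i]$. Then a single factor $P$ involves $\X_i$. As the cofactors of the $i$-th row are linearly independent over $k$,
\[\deg_{\X_i}P=\deg_{\X_i}V=\max_j\deg f_{ij}.\]
Take $x_j=\X_j$ for $j\neq i$, so that $U$ is defined over $K_i$. If a linear form $\lambda$ over $K_i$ vanishes on $U$, then $P$ divides $\lambda(F_i)$ in $K_i[\X_i]$, and by degrees $\lambda(F_i)\in K_iP$. Hence $\dim(L_i+U)\leq\dim U+1=|S|$, and $P$ is full by \eqref{big}. This proves the claim and the first assertion.

So if $P$ is not full, all the $Y_i$ with $i\in S$ are curves. If $S=\{i,j\}$, then $v_i$ and $v_j$ define the same point, which is generic on both $Y_i$ and $Y_j$. Thus $Y_i=Y_j$ and $(a_i/b_i)(x_i)=(a_j/b_j)(x_j)$. If $|S|\geq3$, apply Lemma \ref{trisec} and \eqref{big}.
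\end{proof}

\section{Tangent hyperplanes and the full factor}\label{sec:tan}
In this section all the $Y_i$ are curves. Let $C_i$ be the cover of $Y_i$ whose function field is the separable closure of $k(Y_i)$ in $k(\X_i)$, and let $\Omega_i:=\Omega(C_i)$. We write $y_i\in Y_i$ for the image of a point $c_i\in\Omega_i$. A tuple in $\prod_i\Omega_i$ is \emph{admissible} if any $N-1$ of its images are linearly independent.

\begin{lemma}\label{orbit}
If $G$ is transitive on admissible tuples, then $V$ has at most one full factor.
\end{lemma}

\begin{proof}
Since $k(C_i)$ is separably closed in $k(\X_i)$, the generic fibre of $\Aff^{n_i}\dashrightarrow C_i$ is geometrically irreducible. So the fibre of $\prod\Aff^{n_i}\dashrightarrow\prod C_i$ over a tuple $c$ of generic points is geometrically irreducible, of dimension $\sum(n_i-1)$. As in the last proof, a full factor has a generic zero $x$ whose image $c$ is admissible. Since $k(c)$ has transcendence degree $N-1$, the point $x$ is generic in the fibre over $c$. Hence the orbit of $c$ determines the factor.
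\end{proof}

To check this transitivity we are free to enlarge the covers $C_i$.

Assume that $Y_1$ is not strange, and let $H_0$ be a generic point of $Y_1^*$. Choose a $k$-place of the separable closure of $k(H)$ that specializes $H$ to $H_0$, and denote specialization by a bar. As the hypersurface $Y_1^*$ is not a hyperplane, $H_0$ contains no $k$-point. Therefore $H_0$ cuts on $C_j$ the divisor $\sum_{c\in\Omega_j}\bar c$. Each $\bar c$ is generic on $C_j$, so $C_j\to Y_j$ is \'etale there. Call $c\in\Omega_j$ \emph{simple} if $\bar c$ has multiplicity one in this divisor. If $Y_j^*\neq Y_1^*$, all points of $\Omega_j$ are simple. On the other hand, there are $c\neq c'$ in $\Omega_1$ with $\bar c=\bar c'$, and by \'etaleness they have distinct images in $Y_1$.

\begin{lemma}\label{swap}
Let $c,c'\in\Omega_1$ satisfy $\bar c=\bar c'$, and let $c_j\in\Omega_j$ for $j\geq2$. Suppose that $c_3,\ldots,c_N$ are simple, and that $c_2$ is simple or $Y_2\neq Y_1$. Then $(c,c_2,\ldots,c_N)$ and $(c',c_2,\ldots,c_N)$ are conjugate under $G$.
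\end{lemma}

\begin{proof}
Let $W_m$ be the scheme of tuples $(H',z_1,\ldots,z_m)$ in which $H'$ is a hyperplane and $z_j\in C_j$ maps into $H'$. Then $W_1$ is a projective bundle over $C_1$, and $W_2$ is a projective bundle over the pairs with distinct images. Forgetting a point at which the hyperplane is transversal is an \'etale map. Generic points of different curves are distinct, so the hypotheses imply that $W_N$ is smooth of dimension $N-1$ at $(H_0,\bar c,\bar c_2,\ldots,\bar c_N)$. Only one component passes through this point. Both $(H,c,c_2,\ldots,c_N)$ and $(H,c',c_2,\ldots,c_N)$ specialize to it, so both are generic points of that component.
\end{proof}

For $p>0$, different curves may have the same dual. The next two lemmas are needed only because of this.

\begin{lemma}\label{samedual}
All the curves $Y$ with $Y^*=Y_1^*$ have the same span. At most one of them is tangent to $H_0$ at every point of $Y\cap H_0$.
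\end{lemma}

\begin{proof}
Let $Y,Y'$ be two such curves, $L$ the span of $Y$, and $T'$ a tangent line to $Y'$. The cone over $Y^*$ is stable under translation by $L^\perp$, so it contains $T'^\perp+L^\perp$. As $Y^*$ contains no hyperplane, $L^\perp\subseteq T'^\perp$. Thus $Y'\subseteq L$, and the first claim follows by symmetry.

For the second claim we may take $L$ as the ambient space. The divisor $\{(y,H'):y\in H'\}$ of $Y\times Y^*$ is then finite over $Y^*$, so each of its components dominates $Y^*$. If $Y$ is tangent to $H_0$ everywhere, it follows that every $H'\in Y^*$ through a smooth point $y$ contains the tangent line $T_y$. For $y\in Y\cap H_0$, the hyperplane $y^\perp$ thus meets $Y^*$ only along the linear space $T_y^\perp$, with multiplicity $\deg Y^*\geq2$. So $y^\perp$ is the tangent hyperplane to $Y^*$ at its smooth point $H_0$. This determines $y$, which is a generic point of $Y$.
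\end{proof}

For $p=0$, the following statement is a consequence of the work of Pirola and Schlesinger on non-uniform points \cite{PS}.

\begin{lemma}\label{indec}
Let $Y\neq Z$ be plane curves over an algebraically closed field $k'$, with $Z$ not a line, and let $C$ be the normalization of $Y$. Let $z\in Z$ be generic over $k'$, let $T$ be the tangent line to $Z$ at $z$, and let $f:C\to\PP^1$ be the projection from $z$. If $f$ is unramified at some point over $T$, then $f$ is not a composition of two maps of degree greater than one over $\overline{k'(z)}$.
\end{lemma}

\begin{proof}
Suppose that $f$ factors as $C\xrightarrow{h}B\xrightarrow{g}\PP^1$, with $\deg h>1$ and $e:=\deg g>1$. As $f$ is separable, this factorization is defined over the separable closure $K$ of $k'(z)$. The curve $B$ is smooth over $K$, because $C$ is smooth and $h$ is flat.

If $B$ has positive genus, then $h(x)=h(x')$ exactly when $x-x'$ lies in the kernel of the map $h_*$ of Jacobians. This kernel, as a set, is the closure of its torsion points, so it is defined over $k'$. Then $h$ identifies infinitely many pairs of $k'$-points, and $z$ lies on a line defined over $k'$. This is impossible, so $B=\PP^1$.

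Let $\partial$ be a nonzero derivation of $K$ over $k'$, extended to $K(C)$ so that it kills $k'(C)$. For a map $\varphi:C\to\PP^1$ over $K$, we regard $\partial\varphi$ as a global section of the pull-back $\varphi^*\OO(2)$ of the tangent bundle. Choose coordinates $(\xi:\eta:\zeta)$ over $k'$, and write $z=(a:b:1)$ and $f=(\eta-b\zeta)/(\xi-a\zeta)$. Then
\[\partial f=\tau\zeta,\qquad\text{where }\ \tau=(\eta-b\zeta)\,\partial a-(\xi-a\zeta)\,\partial b\]
is an equation of $T$. Here $\zeta$ is a section of $f^*\OO(1)=h^*\OO(e)$, while $\tau$ comes from a section of $\OO(e)$ on $B$.

The vector bundle $\EE:=h_*\OO_C/\OO_B$ has $H^0(\EE)=0$. Let $\sigma\in H^0(\EE(e))$ and $\omega\in H^0(\EE(2))$ be the classes of $\zeta$ and $\partial h$. Since $C\to Y$ is birational, it does not factor through $h$, so $\sigma\neq0$. The chain rule reads $\partial f=g^\partial(h)+g'(h)\,\partial h$, where $g^\partial$ comes from applying $\partial$ to $g$ with its variable held fixed. The first term is pulled back from $B$, and so
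\begin{equation}\label{chain}
\tau\,\sigma=dg\cdot\omega\quad\text{in }H^0(\EE(2e)),
\end{equation}
where $dg\in H^0(\OO(2e-2))$ is the differential of $g$. The chain rule also shows that $\omega$ does not depend on the choice of coordinate on $B$.

Let $\beta\in B$ be the image of a point over $T$ at which $f$ is unramified. Then $\tau(\beta)=0$ and $dg(\beta)\neq0$, so $\omega(\beta)=0$. Since $H^0(\EE)=0$, this zero of $\omega$ is simple and there is no other. Counting zeros in \eqref{chain}, we find that $\sigma$ has $e-1\geq1$ zeros, none of them at $\beta$.

Let $\beta'$ be a zero of $\sigma$. The divisor $D=h^*\beta'$ has degree at least two and is mapped, as a scheme, to a reduced point of the plane. That point must be singular on $Y$, so $D$ is defined over $k'$. Choose the coordinate on $B$ with $\beta'=\infty$. Then the function $h$ lies in $K\otimes_{k'}H^0(C,\OO(D))$, and hence so does $\partial h$. As a section of $h^*\OO(2)=\OO(2D)$, it therefore vanishes on $D$. Thus $\omega(\beta')=0$, a contradiction.
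\end{proof}

\begin{proposition}\label{full}
If $Y_1,\ldots,Y_N$ are distinct curves, not all strange, then $V$ has at most one full factor.
\end{proposition}

\begin{proof}
Pick a curve that is not strange, and renumber so that $Y_1,\ldots,Y_r$ are the curves with the same dual as it. None of these is strange. By Lemma \ref{samedual} they have a common span $L$, and if $r\geq2$ we may assume that each $\Omega_j$ with $j\neq2$ contains a simple point. By Lemma \ref{trisec},
\begin{equation}\label{gp}
\text{fewer than $\dim L$ distinct points of $(Y_1\cup\cdots\cup Y_r)\cap H$ are independent.}
\end{equation}
Enlarge $C_1$ so that it is Galois over the normalization $C$ of $Y_1$, with group $\Lambda$.

Fix simple points $c_j\in\Omega_j$ for $3\leq j\leq r$, and let $G'\subseteq G$ be their stabilizer; thus $G'=G$ if $r\leq2$. For $c,c'\in\Omega_1$, write $c\sim c'$ if $(c,c_2,\ldots,c_N)$ and $(c',c_2,\ldots,c_N)$ are conjugate for every choice of the $c_j$ that have not been fixed. This equivalence relation is preserved by $G'$, and by $\Lambda$, which commutes with $G$. By Lemma \ref{swap}, some two points with distinct images are equivalent.

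It suffices to show that $\Omega_1$ is a single class. Indeed, by \eqref{gp} and Lemma \ref{indep}, any two admissible tuples have conjugates that contain the fixed points and differ only in the first entry. Lemma \ref{orbit} then applies.

Suppose that $r<N$. Then $\dim L>\max(r,2)$ by (b) and because $Y_1$ is not a line. By \eqref{gp} and Lemma \ref{indep}, $G'$ is transitive on the pairs of points of $\Omega_1$ with distinct images. So all these pairs are equivalent, and there is one class.

Suppose now that $r=N$, so that $L=k^N$. Put $K_0:=k(c_3,\ldots,c_N)$ and $\Pi:=\langle y_3,\ldots,y_N\rangle$. By \eqref{gp}, the points $y_3,\ldots,y_N$ are independent and generic, and $\Pi$ does not meet $Y_1$. Projection from $\Pi$ gives maps $f:C\to\PP^1$ and $\pi:C_1\to\PP^1$ over $K_0$. The generic fibre of $\pi$ is $\Omega_1$, and $G'$ is the absolute Galois group of the function field $K_0(H)$ of the target.

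\emph{Every fibre of $\pi$ contains an unramified point.} Let $H'\supset\Pi$ be a hyperplane. Each $y_j$ lies in the finite set $Y_j\cap H'$, so $k(H')$ has transcendence degree at least $N-2$. If $H'\in Y_1^*$, it is thus a generic point of $Y_1^*$, and the claim holds because $\Omega_1$ has a simple point. If $H'\notin Y_1^*$, any point over $Y_1\cap H'$ that is not defined over $k$ will do. Such a point exists: if $H'$ contains a $k$-point $q$, then it is generic among the hyperplanes through $q$, so it contains no other $k$-point and meets $Y_1$ away from $q$.

\emph{The map $f$ is indecomposable.} Let $k'$ be the algebraic closure of $k(y_4,\ldots,y_N)$, and project from $\Pi':=\langle y_4,\ldots,y_N\rangle$ to a plane. A point $y\in Y_1\cap H$ is generic over $k'$, and by \eqref{gp} it is the only point of $Y_1$ in $\langle y,\Pi'\rangle$. As $f$ is separable, $Y_1$ is mapped birationally onto a plane curve $Y$. The image $Z$ of $Y_3$ spans the plane. The image $z$ of $y_3$ is generic on $Z$ over $k'$, and does not lie on $Y$. Since $f$ is the projection from $z$, Lemma \ref{indec} applies, by the previous claim.

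The classes of $\sim$ are blocks for $G'$, so they define a factorization $C_1\to B\to\PP^1$ of $\pi$ over $K_0$. The group $\Lambda$ acts on $B$ over $\PP^1$, and $f$ factors as $C\to B/\Lambda\to\PP^1$. The first of these maps has degree greater than one, because two points with distinct images are equivalent. Hence $B/\Lambda=\PP^1$, that is, $B\to\PP^1$ is Galois. Each of its fibres contains an unramified point, so it is \'etale. As $B$ is geometrically connected, this map has degree one, and again there is one class.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
It remains to understand rows that parametrize lines. The next result covers them, and will be used again in Section \ref{sec:rep}. For the form $\Phi=(\sum s_i/t_i)\prod t_i$, the question is the one answered by Schinzel \cite{Sch}.

\begin{proposition}\label{multilin}
Let $\Phi$ be an irreducible polynomial that is a linear form in each of the pairs $(s_i,t_i)$, $1\leq i\leq N$. Let $a_i,b_i\in k[\X_i]$ be coprime, with $a_i/b_i$ nonconstant. If $\Phi(a_1,b_1;\ldots;a_N,b_N)$ has two distinct irreducible factors, then it has the form \eqref{mult} or \eqref{add}. If in addition $\Phi=\prod s_i-\prod t_i$, then all the $a_i/b_i$ are $\ell$-th powers for one prime $\ell$.
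\end{proposition}

\begin{proof}
Let $Z\subset(\PP^1)^N$ be defined by $\Phi$, and $u_i:=s_i/t_i$. For each $j$, $k(Z)$ is the rational function field in the $u_i$ with $i\neq j$. Embed $k(u_i)$ in $k(\X_i)$ by $u_i\mapsto a_i/b_i$, and let $E_i$ be its separable closure there. Let $\Lambda_i$ be the group of the Galois closure of $E_i/k(u_i)$, and $\Lambda_i'$ the subgroup that fixes $E_i$. Let $\Theta$ be the image in $\prod\Lambda_i$ of the absolute Galois group of $k(Z)$.

The map $\prod\Aff^{n_i}\dashrightarrow(\PP^1)^N$ is defined and flat outside codimension two, so the zero set of each factor dominates $Z$. As in Lemma \ref{orbit}, distinct factors give distinct orbits of $\Theta$ on $\prod\Lambda_i/\Lambda_i'$.

The group $\Theta$ projects onto the product of any $N-1$ of the $\Lambda_i$. We use a standard argument on subdirect products. For $\lambda,\mu\in\Lambda_1$ there are elements $(\lambda,*,1,1,\ldots)$ and $(\mu,1,*,1,\ldots)$ in $\Theta$, and their commutator is $([\lambda,\mu],1,\ldots,1)$. So $\Theta$ contains the commutator subgroup of $\prod\Lambda_i$. As $\Theta$ is not transitive, there are a prime $\ell$ and a nonzero homomorphism $\sum\chi_i:\prod\Lambda_i\to\ZZ/\ell$ that kills $\Theta$ and all the $\Lambda_i'$. No $\chi_i$ is zero, since $\Theta$ projects onto the other factors. Thus $\chi_i$ defines a cyclic extension of $k(u_i)$ of degree $\ell$ inside $k(\X_i)$, with a nonempty set $R_i\subset\PP^1$ of branch points. Moreover, $\sum\chi_i=0$ over $k(Z)$.

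Let $\rho\in R_i$ and $j\neq i$, and consider the divisor $u_i=\rho$ in the model $\prod_{m\neq j}\PP^1$ of $k(Z)$. Along it $\chi_i$ is ramified, and the $\chi_m$ with $m\neq i,j$ are not. So $\chi_j$ is ramified, which means that $u_j$ is constant on the divisor, with value in $R_j$. The nonzero form $\Phi|_{u_i=\rho}$ is then divisible by the linear form in $(s_j,t_j)$ that vanishes at this value. Hence
\begin{equation}\label{split}
\Phi|_{u_i=\rho}=\prod_{j\neq i}l_j(s_j,t_j),\quad\text{where $l_j$ is linear and vanishes at a point of $R_j$.}
\end{equation}

Suppose that some $R_i$ has two points. Apply \eqref{split} to both. The two forms obtained in each pair are independent, as $\Phi$ is irreducible. So after linear changes of the pairs, $\Phi=\prod s_j-\prod t_j$. For this form and $N\geq3$, \eqref{split} forces $R_j\subseteq\{0,\infty\}$ for all $j$.

If $\ell=p$, Artin--Schreier theory represents $\chi_j$ by a nonzero $g_j\in k[u_j^{\pm1}]$ whose exponents are prime to $p$, and $\sum g_j=w^p-w$ in $k(Z)$. Being integral, $w$ is a regular function on the torus $\prod u_j=1$. The characters of this torus that occur in the $g_j$ are pairwise distinct, and none is a $p$-th power. But a nonconstant $w^p-w$ contains a $p$-th power of a character, at any nonzero vertex of its Newton polytope. Therefore $\ell\neq p$, and the extension defined by $\chi_j$ is $k(u_j^{1/\ell})$. So $a_j/b_j$ is an $\ell$-th power, and we obtain \eqref{mult}. This also proves the last assertion.

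Suppose finally that each $R_j$ is a single point, which we move to $\infty$. Then $\ell=p$. By \eqref{split}, the coefficient of $s_i$ in $\Phi$ is a nonzero multiple of $\prod_{j\neq i}t_j$. After affine changes of the $u_j$, we get $\Phi=(\sum u_j)\prod t_j$. Now $\chi_j$ is represented by a nonzero polynomial $g_j(u_j)$ with exponents prime to $p$, and $\sum g_j=w^p-w$ for a polynomial $w$ on the hyperplane $\sum u_j=0$. The left side has no homogeneous part of degree divisible by $p$, so both sides vanish. Differentiating along the hyperplane gives $g_i'(u_i)=g_j'(u_j)$ for all $i,j$. Any two of the $u_j$ are independent, so $g_j=\kappa u_j$ for one constant $\kappa\neq0$. Thus $\kappa a_j/b_j=w_j^p-w_j$ with $w_j\in k(\X_j)$. Writing $w_j=\alpha_j/\beta_j$ in lowest terms, and absorbing a scalar into $\alpha_1$ and $\beta_1$, we obtain \eqref{add}.
\end{proof}

We can now prove Theorem \ref{main}. Let $V$ be irreducible and involve every tuple. A common factor of a row would be a proper factor of $V$, so (a) holds. If $\dim L_I<|I|$, then $V=0$. If $\dim L_I=|I|$ with $I$ nonempty and proper, constant column operations make the matrix block triangular, and $V$ is the product of a polynomial in $(\X_i)_{i\in I}$ and one in the other tuples. This gives (b). If $Y_i=Y_j$ is a curve, \eqref{param} shows that $a_ib_j-a_jb_i$ divides $V$, and it is a proper factor because $N\geq3$. This gives (c). If (d) fails, $V$ is a $p$-th power. Finally, \eqref{mult} is a product of $\ell$ nonconstant polynomials $\prod\alpha_i-\varepsilon\prod\beta_i$, and \eqref{add} is the product of the nonconstant polynomials $(w-\varepsilon)\prod\beta_i$ with $\varepsilon\in{\mathbb F}_p$. So (e) holds.

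Conversely, assume (a)--(e) and (S), which is automatic for $p=0$. By Lemma \ref{generic}, $V$ is not constant. By Proposition \ref{partial}, (c) and (S), all its irreducible factors are full. We claim that there is only one.

If some $Y_i$ has dimension at least two, this is part of Proposition \ref{partial}. If all the $Y_i$ are curves, not all strange, it is Proposition \ref{full}. Otherwise they are all lines, by (S). In that case let $\Phi$ be the determinant with rows $\Psi_i(s_i,t_i)$. Its factors are full, by Proposition \ref{partial} applied to these rows. It is linear in each pair, so it is irreducible. As $V=\Phi(a_1,b_1;\ldots;a_N,b_N)$, the claim follows from Proposition \ref{multilin} and (e).

So $V$ is a power of a polynomial that is irreducible and involves every tuple. By (d) and Lemma \ref{generic}, the exponent is one. \qed

\section{Repeated curves}\label{sec:rep}
Let $p=0$. We recall two classical facts about a curve $Y$ that is not a line: $Y^*$ determines $Y$, and a generic point of $Y^*$ cuts on $Y$ a divisor with one double point and no other multiple point. See \cite{Kle} and \cite[Chapter III]{ACGH}.

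\subsection*{Proof of Theorem \ref{second}}
Let $V'$ be the determinant obtained by replacing $F_i$ with $\Psi_i(s_i,t_i)$ whenever $Y_i$ is a curve. It vanishes when two of these rows are proportional, so $V'=\Phi\prod(s_it_j-s_jt_i)$ for a polynomial $\Phi$, with the same pairs as in $\Delta$. Hence $V/\Delta$ is the polynomial obtained from $\Phi$ by substituting $(a_i,b_i)$ for $(s_i,t_i)$.

By Lemma \ref{generic}, $V$ and $V'$ are squarefree. By Proposition \ref{partial}, $V/\Delta$ is therefore the product of the full factors of $V$, and $\Phi$ is the product of those of $V'$. The same proposition finishes the proof if some $Y_i$ has dimension at least two.

Assume then that all the $Y_i$ are curves. Let $d_i:=\deg Y_i$, and let $m_i$ be the number of times that $Y_i$ occurs. The degree of $\Phi$ in $(s_i,t_i)$ is $\nu_i:=d_i-m_i+1$, and the degree of $V/\Delta$ in $\X_i$ is $\nu_i\max(\deg a_i,\deg b_i)$.

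If some $\nu_i$ is zero, then $\dim L_i\leq d_i+1=m_i$. By (b) we must have $m_i=N$, so $Y_i$ has degree $N-1$ and spans $\PP^{N-1}$. This is the first exception. In all other cases $V/\Delta$ is not constant.

Suppose that some $\nu_i\geq2$, say $\nu_1\geq2$. Fix $c_j\in\Omega_j$, $2\leq j\leq N$, with independent images. Exactly $\nu_1$ points of $Y_1\cap H$ differ from $y_2,\ldots,y_N$. Let $c,c'\in\Omega_1$ lie over two different ones. By Lemma \ref{indep}, we can compose the place of Section \ref{sec:tan} with an element of $G$ so that $\bar c=\bar c'$. By the facts recalled above, $c_2,\ldots,c_N$ are then simple. So $(c,c_2,\ldots,c_N)$ and $(c',c_2,\ldots,c_N)$ are conjugate, by Lemma \ref{swap}. Two points over the same one of the $\nu_1$ points are handled by passing through a point over another. With Lemma \ref{indep}, this shows that $G$ is transitive on admissible tuples. By Lemma \ref{orbit}, $V/\Delta$ is irreducible.

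Suppose finally that all $\nu_i=1$, that is, $m_i=d_i$. Then $\Phi$ is linear in each pair and has only full factors, so it is irreducible. By Proposition \ref{multilin}, $V/\Delta$ is irreducible or has the form \eqref{mult}. In the latter case $\alpha_i$ and $\beta_i$ are coprime, since all factors are full. If some $\prod\alpha_i-\varepsilon\prod\beta_i$ were reducible, the last assertion of Proposition \ref{multilin} would make all the $\alpha_i$ and $\beta_i$ into $\ell'$-th powers for a prime $\ell'$, and $\ell$ would not be maximal. \qed

\end{document}
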